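# A short proof that Lichnerowicz-type rigidity fails for parabolic geometries of real rank at least three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aldape proved that every Yamaguchi nonrigid parabolic model $(G,P)$, with $G$ simple of real rank at least $3$, has a closed, nonflat, locally homogeneous, regular, normal geometry with essential automorphisms. His proof goes twice through Yamaguchi's list of nonrigid models and their real forms, in order to check the hypotheses of a theorem of Erickson. We give a short proof that uses neither the list nor Erickson's theorems. The main new point is an elementary criterion for essentiality on a Hopf manifold which does not require a fixed point.

## 1. Introduction

Let $(G,P)$ be a parabolic model, with graded Lie algebra $\mathfrak g=\mathfrak g_-\oplus\mathfrak g_0\oplus\mathfrak p_+$. It is *Yamaguchi nonrigid* if $H^2(\mathfrak g_-,\mathfrak g)$ has a nonzero part of positive homogeneity. Otherwise every regular normal geometry of type $(G,P)$ is flat.

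**Theorem** (Aldape [1]). *Let $(G,P)$ be Yamaguchi nonrigid, with $\mathfrak g$ real simple of real rank $r\ge3$, and let $d=\dim G/P$. Then $S^1\times S^{d-1}$ carries a nowhere flat, locally homogeneous, regular, normal Cartan geometry of type $(G,P)$ with a one-parameter group of automorphisms $\phi_t$ such that $\phi_t$ is essential for every $t\neq0$.*

Complex simple algebras, regarded as real, are included. As in [1], "essential" refers to all bundles of scales at once; the definition is recalled in §2.

**Previous work.** No such example exists in real rank one, by Frances [6] and Alt [2], who generalized the Ferrand–Obata theorem. Examples on Hopf manifolds were found by Frances [7] for conformal structures and by Case, Curry and Matveev [4] for CR structures. Erickson [5] gave a general construction, based on a bracket deformation of Kruglikov and The [9].

The only previous proof of the full theorem that I know is Aldape's. It quotes Erickson's construction of homogeneous models and his theorem on compact quotients. Two hypotheses are then checked by separate passes through Yamaguchi's list [10], which has 51 entries in [1], together with the real forms of the entries:

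1. the curvature weight can be chosen non-scaling [1, §5.1];
2. a suitable flow can be chosen to have a fixed point on the quotient [1, §5.2].

For $(\mathfrak{sl}(4,\mathbb H),P_{2,6})$ the second condition fails for lowest weight curvatures, and a separate construction is needed [1, §5.3].

**What is new.** The theorem is Aldape's. The proof is simpler in three ways.

- Proposition 3 is an exact criterion for essentiality, proved by noting that a continuous periodic function is bounded. It removes condition 2 altogether, and with it the exceptional case.
- Lemma 4 proves condition 1 without Yamaguchi's list. One inequality and one orthogonality relation settle all types other than $A$ and $C$, and these two take a few more lines.
- Proposition 2 constructs the homogeneous model, with global coordinates, directly from a nilpotent group with a contraction. One argument covers split, non-split and complex $\mathfrak g$.

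Beyond basic Lie theory and Cartan geometry, we use Kostant's theorem and a few facts from the standard tables of highest roots and Satake diagrams. All are stated below. No result of [1], [5] or [9] is assumed, and ideas taken from these papers are credited where they occur.

## 2. Notation and standard facts

Our general reference is [3].

**Roots.** Let $E$ be the grading element, and let $\mathfrak a\ni E$ be a Cartan subspace, so $\dim\mathfrak a=r$. The restricted root system $\Sigma\subset\mathfrak a^*$ is irreducible, possibly nonreduced. Write $\mathfrak g^\nu$ for its root spaces. Order $\Sigma$ so that each simple root takes the value $0$ or $1$ on $E$.

Extend $\mathfrak a$ to a Cartan subalgebra, and let $\Delta$ be the compatibly ordered root system of $\mathfrak g_{\mathbb C}$. We call the simple roots of $\Delta$ *nodes*. A node, or a simple root of $\Sigma$, is *crossed* if its value on $E$ is $1$.

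Write $\bar x$ for the restriction of a weight $x$ to $\mathfrak a$. With respect to the Killing form $\langle\,,\rangle$, this is the orthogonal projection onto $\mathfrak a^*$. The nonzero restrictions of the nodes are exactly the simple roots of $\Sigma$. If $\mu$ is the highest root of a simple ideal of $\mathfrak g_{\mathbb C}$, then $\bar\mu$ is the highest root of $\Sigma$. In particular $\bar\mu$ is dominant, and all its coefficients on simple roots are positive.

**Scales.** An element $\ell\in\mathfrak a^*$, or its Killing dual $\ell^\sharp\in\mathfrak a$, is *scaling* if
$$\langle\ell,\nu\rangle=0\iff\nu(E)=0\qquad\text{for all }\nu\in\Sigma .$$
Let $\lambda:G_0\to\mathbb R_{>0}$ be a smooth homomorphism, extended to $P$ trivially on $\exp\mathfrak p_+$. A *$\lambda$-scale* of a Cartan geometry $(\mathcal G,\omega)$ is a section of $\mathcal G\times_\lambda\mathbb R_{>0}$. Equivalently, it is a smooth function $f:\mathcal G\to\mathbb R_{>0}$ with $f(yp)=\lambda(p)^{-1}f(y)$.

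An automorphism is *essential* if it preserves no $\lambda$-scale, for any $\lambda$ whose differential is Killing dual to a scaling element.

**Kostant's theorem.** Through the Killing form, regard an element of $\Lambda^2\mathfrak p_+\otimes\mathfrak g$ as an alternating map $\mathfrak g\times\mathfrak g\to\mathfrak g$ that vanishes when an argument lies in $\mathfrak p$. Let $\partial$ be the cohomology differential of $\mathfrak g_-$ and $\partial^*$ the homology differential of $\mathfrak p_+$. Both commute with complexification, and $H^2(\mathfrak g_-,\mathfrak g)\cong\ker\partial\cap\ker\partial^*$.

Kostant's theorem ([8]; [3, Theorem 3.3.5]) says that the complexification of $\ker\partial\cap\ker\partial^*$ is the sum of the irreducible $(\mathfrak g_0)_{\mathbb C}$-modules with lowest weight vectors
$$e_\alpha\wedge e_\gamma\otimes e_{-\zeta},\qquad \gamma=s_\alpha\beta,\quad \zeta=s_\alpha s_\beta\mu. \tag{1}$$
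Here the $e$'s are root vectors, $\mu$ is the highest root of a simple ideal, and $\alpha\ne\beta$ are nodes with $\alpha(E)>0$ and $\gamma(E)>0$.

Define the nonnegative integers
$$a=\langle\mu,\alpha^\vee\rangle,\qquad b=\langle\mu,\beta^\vee\rangle,\qquad m=-\langle\beta,\alpha^\vee\rangle .$$
Then $\gamma=\beta+m\alpha$ and $\zeta=\mu-a\alpha-b\gamma$, so the vector (1) has weight
$$\tau=(1+a)\alpha+(1+b)\gamma-\mu. \tag{2}$$
Its homogeneity is $\tau(E)$. With $\mu$ understood, call the pair $(\alpha,\beta)$ *admissible* if
$$\alpha(E)>0,\qquad\gamma(E)>0,\qquad\tau(E)>0 .$$
Thus **$(G,P)$ is nonrigid exactly when an admissible pair exists.** If $m=0$, exchanging $\alpha$ and $\beta$ changes neither $\tau$ nor admissibility.

## 3. The geometry

Fix any admissible pair, and put
$$\mathfrak t=\ker\bar\tau\subset\mathfrak a,\qquad \mathfrak n=\bigoplus_{\nu>0}\mathfrak g^{-\nu},\qquad\mathfrak n_0=\mathfrak n\cap\mathfrak g_0 .$$
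Then $\dim\mathfrak t=r-1\ge2$ and $\mathfrak n=\mathfrak g_-\oplus\mathfrak n_0$. The use of a third simple root in the next lemma follows [1, §4.2].

**Lemma 1.**

(a) *There is a nonzero $\Omega\in\Lambda^2\mathfrak p_+\otimes\mathfrak n$ of positive homogeneity, annihilated by $\mathfrak t$ and $\mathfrak n_0$, such that $\partial\Omega=0$, $\partial^*\Omega=0$, and $\Omega(\Omega(X,Y),Z)=0$ for all $X,Y,Z\in\mathfrak g$.*

(b) *The open cone $\mathcal C=\{c\in\mathfrak t:\nu(c)>0\text{ for all positive }\nu\in\Sigma\}$ in $\mathfrak t$ is nonempty.*

*Proof.* Since $r\ge3$, there is a simple root $\delta$ of $\Sigma$ different from $\bar\alpha$ and $\bar\beta$. Its coefficient is zero in $\bar\alpha$ and $\bar\gamma$, positive in $\bar\zeta$, and negative in $\bar\tau$.

(a) Let $\Omega$ be a nonzero real or imaginary part of the vector (1). That vector is annihilated by the real operators $\partial$, $\partial^*$, $\mathfrak t$ and $\mathfrak n_0$, so $\Omega$ is too. Also
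$$\Omega\in(\mathfrak g^{\bar\alpha}\wedge\mathfrak g^{\bar\gamma})\otimes\mathfrak g^{-\bar\zeta},$$
because (1) lies in the complexification of this space. So $\Omega$ has homogeneity $\tau(E)>0$.

The $\delta$-coefficients show that $\bar\zeta$ is a positive root different from $\bar\alpha$ and $\bar\gamma$. Hence the values of $\Omega$ lie in $\mathfrak n$ and are Killing orthogonal to $\mathfrak g^{\bar\alpha}$ and $\mathfrak g^{\bar\gamma}$. This gives the last identity.

(b) The weight $\bar\tau$ has a negative coefficient. It also has a positive one, since $\tau(E)>0$. So it takes both signs on the open positive Weyl chamber, and therefore vanishes somewhere in that chamber. ∎

The deformed bracket in the next proof is due to Kruglikov and The [9, Lemma 4.1.1]. Global models were obtained from it by Erickson [5, §3].

**Proposition 2.** *The trivial bundle $\mathfrak g_-\times P\to\mathfrak g_-$ carries a homogeneous, nowhere flat, regular, normal Cartan connection for which the maps*
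$$\Phi_H(x,p)=(e^{\operatorname{ad}H}x,\ \exp(H)\,p),\qquad H\in\mathfrak t,$$
*are automorphisms.*

*Proof.* **The group.** On $\mathfrak n$ put $[X,Y]'=[X,Y]-\Omega(X,Y)$. The Jacobi identity in $\mathfrak g$ and the last identity of Lemma 1(a) give
$$\sum_{\rm cyc}[[X,Y]',Z]'=\sum_{\rm cyc}\big([X,\Omega(Y,Z)]-\Omega([X,Y],Z)\big).$$
If $X,Y,Z\in\mathfrak g_-$, the right side is $\partial\Omega(X,Y,Z)=0$. If $X\in\mathfrak n_0$, it is $(X\cdot\Omega)(Y,Z)=0$. So $[\,,]'$ is a Lie bracket. Let $N$ be its simply connected Lie group.

Each $H\in\mathfrak t$ annihilates $\Omega$, so $\operatorname{ad}H$ is a derivation of $[\,,]'$. Let $\psi_H$ be the automorphism of $N$ with differential $e^{\operatorname{ad}H}$. Take $c\in\mathcal C$. The derivation $\operatorname{ad}c$ is diagonalizable on $\mathfrak n$ with negative eigenvalues, so $N$ is nilpotent. Hence $\exp_N$ is a diffeomorphism, and $N_0=\exp_N\mathfrak n_0$ is a closed simply connected subgroup.

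**The connection.** The two brackets agree when one argument lies in $\mathfrak n_0$. So the inclusion $\mathfrak n_0\subset\mathfrak p$ integrates to a homomorphism $\iota:N_0\to P$ with $\operatorname{Ad}_N(k)=\operatorname{Ad}(\iota(k))|_{\mathfrak n}$. Moreover $\mathfrak n/\mathfrak n_0\to\mathfrak g/\mathfrak p$ is an isomorphism.

Let $\theta_N$ and $\theta_P$ be the left Maurer–Cartan forms, both regarded as $\mathfrak g$-valued. By the properties just listed, the form
$$\omega=\operatorname{Ad}(p^{-1})\,\theta_N+\theta_P$$
on $N\times P$ descends to an $N$-invariant Cartan connection on $N\times_\iota P\to N/N_0$. This is the standard construction of homogeneous Cartan geometries [3, §1.5.15].

By the Maurer–Cartan equation of $N$, the curvature function at the points $[g,e]$ is $[X,Y]-[X,Y]'=\Omega(X,Y)$. These points meet every fibre. Since $\Omega$ is nonzero, has positive homogeneity and satisfies $\partial^*\Omega=0$, the geometry is nowhere flat, regular and normal.

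For $H\in\mathfrak t$ we have $\iota(\psi_Hk)=\exp(H)\iota(k)\exp(-H)$ and $\psi_H^*\theta_N=e^{\operatorname{ad}H}\theta_N$. Hence the map
$$[g,p]\mapsto[\psi_H(g),\exp(H)p] \tag{3}$$
is well defined and preserves $\omega$.

**Coordinates.** The map $\chi:\mathfrak g_-\to N/N_0$, $x\mapsto\exp_N(x)N_0$, is a diffeomorphism from a neighbourhood of $0$ onto a neighbourhood of the base point. It intertwines the flows $e^{t\operatorname{ad}c}$ and $\psi_{tc}$. As $t\to+\infty$, every orbit of the first flow tends to $0$, and every orbit of the second tends to the base point. Flowing into the two neighbourhoods shows that $\chi$ is injective, surjective and everywhere a local diffeomorphism.

So $(x,p)\mapsto[\exp_Nx,p]$ is a global trivialization, and in it (3) becomes $\Phi_H$. ∎

**The Hopf quotient.** We now pass to a compact quotient, as in [7] and [5]. For $c\in\mathcal C$, the map $e^{\operatorname{ad}c}$ is diagonalizable on $\mathfrak g_-$ with eigenvalues in $(0,1)$. Thus
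$$M_c=(\mathfrak g_-\smallsetminus\{0\})/\langle e^{\operatorname{ad}c}\rangle\cong S^1\times S^{d-1}.$$
Dividing $(\mathfrak g_-\smallsetminus\{0\})\times P$ by $\langle\Phi_c\rangle$ gives a nowhere flat, locally homogeneous, regular, normal geometry on $M_c$. Each $\Phi_H$ commutes with $\Phi_c$, so it descends to an automorphism of this geometry.

## 4. Essentiality

**Proposition 3.** *Let $c\in\mathcal C$ and $H\in\mathfrak t$ be linearly independent. Let $\lambda:G_0\to\mathbb R_{>0}$ be any smooth homomorphism, and put $\ell=\lambda_*|_{\mathfrak a}$. Then $\Phi_H$ preserves a $\lambda$-scale on $M_c$ if and only if $\ell(H)=\ell(c)=0$.*

*Proof.* A $\lambda$-scale over $\mathfrak g_-\smallsetminus\{0\}$ has the form $f(x,p)=\lambda(p)^{-1}e^{u(x)}$. It descends to a $\Phi_H$-invariant scale on $M_c$ exactly when
$$u(e^{\operatorname{ad}Y}x)=u(x)+\ell(Y)\qquad\text{for }Y=c\text{ and }Y=H. \tag{4}$$
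If $\ell(H)=\ell(c)=0$, take $u=0$.

Conversely, assume (4). Take any $\nu\in\Sigma$ with $\nu(E)>0$, and $0\ne x\in\mathfrak g^{-\nu}$. Then $e^{\operatorname{ad}Y}x=e^{-\nu(Y)}x$. By (4) with $Y=c$, the continuous function
$$h(s)=u(e^{-s}x)-\frac{\ell(c)}{\nu(c)}\,s$$
has period $\nu(c)>0$, so it is bounded. By (4) with $Y=H$,
$$h(s+\nu(H))-h(s)=\ell(H)-\frac{\ell(c)}{\nu(c)}\,\nu(H)\qquad\text{for all }s.$$
Iterating this identity and using boundedness shows that the right side is zero.

Thus $Z=\ell(H)c-\ell(c)H$ satisfies $\nu(Z)=0$ whenever $\nu(E)>0$. So $Z$ centralizes $\mathfrak g_-$ and $\mathfrak p_+$. The subalgebra these generate is a nonzero ideal, hence all of $\mathfrak g$. Therefore $Z=0$, and linear independence gives $\ell(H)=\ell(c)=0$. ∎

The remaining ingredient is proved in §5.

**Lemma 4.** *If $r\ge3$ and an admissible pair exists, then there is an admissible pair for which $\bar\tau$ is not scaling.*

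**Proof of the Theorem.** Apply §3 to the pair given by Lemma 4. We choose $H\in\mathfrak t$ as in [5, Proposition 4.1]. Since $\bar\tau$ is not scaling, one of the following holds.

- Some $\nu\in\Sigma$ with $\nu(E)\ne0$ is orthogonal to $\bar\tau$. Put $H=\nu^\sharp$.
- Some $\eta\in\Sigma$ with $\eta(E)=0$ is not orthogonal to $\bar\tau$. Take any $\nu\in\Sigma$ with $\nu(E)\ne0$, and put $H=\nu^\sharp-\dfrac{\langle\bar\tau,\nu\rangle}{\langle\bar\tau,\eta\rangle}\,\eta^\sharp$.

In both cases $H\in\mathfrak t$, and $\ell(H)=\langle\ell,\nu\rangle\neq0$ for every scaling $\ell$. In particular $H\ne0$, since $E$ is scaling.

The cone $\mathcal C$ is nonempty and open in $\mathfrak t$, and $\dim\mathfrak t\ge2$. So we can choose $c\in\mathcal C$ not proportional to $H$. By Proposition 3, the automorphism $\phi_t=\Phi_{tH}$ of $M_c$ is essential for every $t\ne0$. ∎

## 5. Proof of Lemma 4

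### Reduction to simple $\mathfrak g_{\mathbb C}$

Suppose $\mathfrak g$ is complex. Then $\Delta$ consists of two identically crossed copies of one root system, and restriction is a similarity from either copy onto $\Sigma$. Given an admissible pair, we can move it into the copy containing $\mu$.

- If neither node lies in that copy, then $a=b=0$. Replace both nodes by their twins.
- If exactly one does, then $m=0$ and we may assume it is $\alpha$. Here $(1+b)\gamma(E)=1$. Replace $\beta$ by a neighbour of $\alpha$.

By (2), neither move decreases $\tau(E)$, and the new pair is admissible. So the lemma for $\mathfrak g$ follows from the lemma for the split form with the same crossed nodes. From now on $\mathfrak g_{\mathbb C}$ is simple, of rank $l\geq3$.

### Facts from the tables

The following can be read from [3, Appendix B]. Write $\mu=\sum n_k\alpha_k$, with the usual numbering of nodes, and write $n_\alpha$ for the coefficient of a node $\alpha$. A *contact node* is a node not orthogonal to $\mu$.

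**(T1)** The contact nodes are as follows.

- In type $A_l$ they are $\alpha_1$ and $\alpha_l$, with $\langle\mu,\alpha_1^\vee\rangle=\langle\mu,\alpha_l^\vee\rangle=1$. All $n_k$ equal $1$.
- In type $C_l$ the only one is $\alpha_1$, with $\langle\mu,\alpha_1^\vee\rangle=2$. Here $(n_k)=(2,\dots,2,1)$.
- In every other type there is exactly one, $\kappa$. It is long, $\langle\mu,\kappa^\vee\rangle=1$ and $n_\kappa=2$.

Call a node *black* if it restricts to zero, and *white* otherwise. Distinct white nodes with equal restrictions are exchanged by a diagram automorphism.

**(T2)** Call $\mathfrak g$ *quaternionic* if it is $\mathfrak{sl}(r+1,\mathbb H)$, of type $A_{2r+1}$, or $\mathfrak{sp}(r,q)$ with $q\ge r$, of type $C_{r+q}$. Its white nodes are then $\alpha_2,\alpha_4,\dots,\alpha_{2r}$. Their restrictions form a chain in this order, and $\Sigma=A_r$ in the first case.

**(T3)** If $r\ge3$ and $\mathfrak g$ is not quaternionic, every contact node is white. In types $A$ and $C$ these algebras are the split forms and $\mathfrak{su}(r,q)$, and for them $\bar\alpha_1,\bar\alpha_2$ are adjacent simple roots of $\Sigma$.

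In type $A$ these facts are invariant under reversal of the diagram, which we use freely. In types $A$ and $C$, formula (2) gives the pair $(\alpha_2,\alpha_1)$ the weight
$$\tau_{21}=\alpha_1+2\alpha_2-\sum_{k\ge3}n_k\alpha_k. \tag{5}$$

### The argument

Suppose that $\bar\tau$ is scaling for every admissible pair. We derive a contradiction. Throughout, $(\alpha,\beta)$ is an arbitrary admissible pair. We start from an observation that also appears in [1, Remark 5.1].

> $(*)$ A simple root $\delta\ne\bar\alpha,\bar\beta$ of $\Sigma$ is crossed unless it is orthogonal to each of $\bar\alpha$, $\bar\beta$, $\bar\mu$.

Indeed, $\bar\tau$ is a combination of $\bar\alpha$, $\bar\beta$ and $-\bar\mu$ with positive coefficients, and each of these has inner product $\le0$ with $\delta$. If $\delta$ is uncrossed, then $\langle\bar\tau,\delta\rangle=0$, so all three inner products vanish.

The diagram of $\Sigma$ is connected and has at least three vertices. So some $\delta\neq\bar\alpha,\bar\beta$ is adjacent to $\bar\alpha$ or $\bar\beta$, and it is crossed by $(*)$. Thus some node other than $\alpha,\beta$ is crossed, and
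$$\mu(E)\ge n_\alpha+\beta(E)+1. \tag{6}$$

**Step 1. If $b=0$, then $a>0$ and the type is $A$ or $C$.** By (2) and (6),
$$0<\tau(E)\le a+m-n_\alpha .$$
Since $\beta+m\alpha$ is a root, $m\le n_\alpha$. Hence $a>0$. Outside types $A$ and $C$, (T1) would give $a=1$, $n_\alpha=2$ and, as $\alpha$ is long, $m\le1$. This contradicts the inequality.

In particular, one of $\alpha,\beta$ is always a contact node.

**Step 2. $\mathfrak g$ is not quaternionic.** Otherwise the contact nodes are black, hence uncrossed. So we may assume $\beta=\alpha_1$, and then $\gamma(E)>0$ forces $\alpha=\alpha_2$. By $(*)$ and (T2), $\alpha_4$ is crossed. In type $A$ so is $\alpha_{2r}\ne\alpha_4$, and in type $C$ we have $n_4=2$. Either way (5) gives $\tau(E)\le0$, a contradiction.

**Step 3. $(a,b)\ne(0,1)$.** The kernel of restriction is spanned by the black nodes and by differences of white nodes with equal restrictions. By (T3), and because diagram automorphisms fix $\mu$, this kernel is orthogonal to $\mu$. So $\bar\mu=\mu$.

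If $(a,b)=(0,1)$, then $\beta$ is long by (T1), and
$$\langle\bar\tau,\bar\mu\rangle=\langle\alpha+2\gamma-\mu,\ \mu\rangle=2\langle\beta,\mu\rangle-|\mu|^2=|\beta|^2-|\mu|^2=0 .$$
Since $\mu(E)>0$, this contradicts the assumption that $\bar\tau$ is scaling.

Outside types $A$ and $C$, either $b=0$ or $(a,b)=(0,1)$. So Steps 1 and 3 leave only types $A$ and $C$.

**Step 4. The pair $(\alpha_2,\alpha_1)$ is not admissible.** In type $A$ this is Step 3. In type $C$, $\mathfrak g$ is split. Suppose the pair is admissible. By (5), $\tau_{21}$ is orthogonal to $\alpha_1$, so $\alpha_1$ is uncrossed. By $(*)$, $\alpha_3$ is crossed. Then $0<\tau_{21}(E)\le2-n_3$, so $l=3$.

But now the pair $(\alpha_2,\alpha_3)$ has weight $\alpha_2-2\alpha_1$, of homogeneity $1$. It is admissible and contains no contact node, contrary to Step 1.

**Step 5. The pair $(\alpha_2,\alpha_1)$ is admissible, after reversing the diagram if necessary.** By Step 1 we may assume $\alpha_1\in\{\alpha,\beta\}$. If $\beta=\alpha_1$, then $m=0$ by Step 4, and we can exchange the two nodes. So assume $\alpha=\alpha_1$.

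We claim that $\alpha_2$ is crossed. If it is not, then $(*)$ and (T3) give $\bar\beta=\bar\alpha_2$. So $\beta$ is uncrossed, and $\gamma(E)>0$ forces $\beta=\alpha_2$. Then $\bar\tau=(2+a)\bar\alpha_1+\bar\alpha_2-\bar\mu$, and
$$\langle\bar\tau,\bar\alpha_2^\vee\rangle\le-(2+a)+2<0 .$$
This is impossible, since $\bar\tau$ is scaling and $\alpha_2$ is uncrossed. The claim follows.

Next, $(1+b)\gamma(E)\le2$. Indeed, either $\beta=\alpha_2$, with $b=0$ and $\gamma(E)=2$, or else $\gamma=\beta$ and $b\le1$. Hence $\tau(E)>0$ gives $\mu(E)<3+a$. Applying (2) to the pair $(\alpha_2,\alpha_1)$, we obtain
$$\tau_{21}(E)=1+2(1+a)-\mu(E)>0 .$$
So $(\alpha_2,\alpha_1)$ is admissible.

Steps 4 and 5 contradict each other. This proves Lemma 4, and with it the Theorem. ∎

## 6. Remarks

1. Lemma 4 is needed only to treat all bundles of scales at once. For the bundle defined by the grading element,
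$$\ell(c)=\langle E,c\rangle=2\sum_{\nu>0}\dim(\mathfrak g^\nu)\,\nu(E)\nu(c)>0 .$$
So by Proposition 3, for this bundle every admissible pair, every $c\in\mathcal C$ and every $H\in\mathfrak t\smallsetminus\mathbb Rc$ give an automorphism that preserves no scale. When $P$ is maximal, all scaling elements are multiples of $E$, and §5 can be skipped.

2. For $(\mathfrak{sl}(4,\mathbb H),P_{2,6})$, the exceptional case of [1], the pair $(\alpha_2,\alpha_1)$ has $\bar\tau=2\bar\alpha_2-\bar\alpha_4-\bar\alpha_6$. This has homogeneity $1$ and is not orthogonal to the uncrossed root $\bar\alpha_4$. So the lowest weight curvature does give an essential example in this case.
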